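# Dense amenable subgroups of unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitary group of a separable infinite dimensional Hilbert space, with the strong topology, has a dense locally finite subgroup. It also has a dense elementary amenable subgroup with two generators. More generally, the unitary group of a von Neumann algebra with separable predual has a dense locally finite subgroup if and only if the algebra is injective and its finite part is abelian. Necessity follows from a Jordan inequality for traces, with a constant independent of the dimension.

## 1. Approximation of unitary groups by finite groups, and consequences

Call a group *densely represented* in a von Neumann algebra $M$ if it is isomorphic to a strongly dense subgroup of the unitary group $\mathcal U(M)$. For example, $\mathbf Q/\mathbf Z$ is densely represented in $\mathbf C$. For $n\ge2$, no locally finite group is densely represented in $M_n(\mathbf C)$, by Jordan's theorem, and no amenable group is, by Tits' alternative [Tits–72].

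Several large Polish groups do have dense locally finite subgroups. Examples are the symmetric group of a countable set, the automorphism group of a Lebesgue space and, by results of Vershik and Solecki, the isometry group of the Urysohn space (see [EGLM–21]). For unitary groups, approximation by *compact* subgroups is well understood. Indeed $\mathcal U(M)$ is amenable as a topological group exactly when $M$ is injective, and it then contains a dense increasing union of compact groups ([Conne–76], [Harpe–79a]; see also [GioPe–07]). But these compact groups are products of groups $U(n)$, to which Jordan's theorem applies.

This leaves the question whether the unitary group of a Hilbert space has a dense locally finite subgroup. I recall it from the literature around [Pesto–06], though I cannot give an exact reference, and I know of no published answer. This paper answers it positively, and solves the same problem for all von Neumann algebras with separable predual.

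Throughout, *Hilbert spaces are separable, von Neumann algebras have separable predual, and representations are unitary*. Amenability of a subgroup refers to the discrete topology.

Two kinds of groups enter the statements.

Following [EGLM–21], a locally finite group $\Gamma$ is *omnigenous* if every embedding of a finite subgroup $K\subset\Gamma$ in a finite group $S$ extends to an epimorphism $K'\to S$, for some finite subgroup $K'$ of $\Gamma$ containing $K$. Hall's universal group [Hall–59] is omnigenous, since it contains all finite groups and isomorphisms between its finite subgroups are inner.

For $m\ge0$, let $\mathfrak V_m$ be the class of groups which satisfy all laws of $\operatorname{Sym}(m+2)$. Finitely generated groups in $\mathfrak V_m$ are finite [Neuma–67]. Let $L$ be the group with generators $(a_i)_{i\in\mathbf Z}$ and with the relations which express that
$$\langle a_i,\dots,a_{i+m}\rangle\in\mathfrak V_m\qquad\text{for all } i\in\mathbf Z,\ m\ge0 .$$
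It is locally finite. Set $\Gamma_0=L\rtimes\langle t\rangle$, where $t$ has infinite order and $ta_it^{-1}=a_{i+1}$. The group $\Gamma_0$ is elementary amenable, and it is generated by $a_0$ and $t$.

**1. Theorem.** *Let $M$ be a properly infinite injective von Neumann algebra. Let $\Gamma$ be either a countable omnigenous locally finite group or the group $\Gamma_0$. Then the injective homomorphisms with dense image form a dense $G_\delta$ in $\operatorname{Hom}(\Gamma,\mathcal U(M))$, for the topology of pointwise convergence.*

**2. Corollary.** *The unitary group of an infinite dimensional Hilbert space has a dense subgroup isomorphic to Hall's universal locally finite group. It also has a dense elementary amenable subgroup with two generators.*

In the presence of a trace $\tau$ there is an obstruction. Write $\|x\|_2=\tau(x^*x)^{1/2}$.

**3. Proposition.** *Let $M$ have a faithful normal tracial state $\tau$, and let $G$ be the group generated by $g_1,\dots,g_k\in\mathcal U(M)$. Assume that $G$ is virtually soluble, or that $G$ is amenable and $M$ is of type I. Then there is a projection $p\in M$ such that $cp=p$ for all $c\in[G,G]$ and*
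$$\tau(1-p)\le 4\sum_{i=1}^k\|g_i-1\|_2^2 .$$
*In particular, $\|c-1\|_2^2\le16\sum_i\|g_i-1\|_2^2$ for all $c\in[G,G]$.*

Together, these results give the following criterion.

**4. Theorem.** *For a von Neumann algebra $M$, the following properties are equivalent:*

*(i) $\mathcal U(M)$ has a dense locally finite subgroup;*

*(ii) $\mathcal U(M)$ has a dense subgroup which is locally virtually soluble;*

*(iii) $M=A\oplus P$, with $A$ abelian and $P$ properly infinite and injective (either summand may be zero).*

*If $M$ has no direct summand of type $II_1$, they are also equivalent to:*

*(iv) $\mathcal U(M)$ has a dense amenable subgroup.*

**5. Corollary.** *The unitary group of a factor $M\ne\mathbf C$ has a dense locally finite subgroup if and only if $M$ is injective and of type $I_\infty$, $II_\infty$ or $III$. If $M$ is of type $II_1$, every locally virtually soluble normal subgroup of a dense subgroup of $\mathcal U(M)$ consists of scalars.*

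For locally finite groups, the obstruction in finite algebras also follows from a theorem of Nikolov, Schneider and Thom: a connected Lie group approximable by finite groups with invariant metrics is abelian [NiScT–18]. Their proof depends on the classification of finite simple groups. The proof of Proposition 3 does not use the classification, is quantitative, and covers infinite groups.

One case is not settled here: I do not know whether the unitary group of the hyperfinite factor of type $II_1$ has a dense *amenable* subgroup (compare [CarTh–18]).

Theorem 1 is proved in Section 2 and Proposition 3 in Section 3. Theorem 4 and Corollary 5 are proved in Section 4. Section 5 contains some remarks.

## 2. Proof of Theorem 1

The first lemma replaces unitary operators by permutations. The idea of approximating measure preserving transformations by permutations for this purpose goes back to the proof, by Lubotzky and Shalom, that representations with finite image are dense in the dual of a free group [LubSh–04]. Here the action of a given finite group is kept exactly.

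For a finite set $I$ and a Hilbert space $V$, let $\rho$ denote the representation of $\operatorname{Sym}(I)$ on $\ell^2(I,V)$ given by $(\rho(s)f)(i)=f(s^{-1}i)$.

**6. Lemma.** *Let $\sigma$ be a representation of a finite group $K$ on a finite dimensional space $V$. Let $E\subset\mathcal U(V)$ be finite, and let $\varepsilon>0$. There exist a finite set $I$, an embedding $K\subset\operatorname{Sym}(I)$, an isometry $J:V\to\ell^2(I,V)$ and permutations $(s_u)_{u\in E}$ of $I$ such that*
$$\rho(k)J=J\sigma(k)\quad(k\in K),\qquad \|\rho(s_u)J-Ju\|\le\varepsilon\quad(u\in E).$$

*Proof.* Set $\delta=\varepsilon/3$. Partition $\mathcal U(V)$ into Borel sets $B_1,\dots,B_m$ of diameter at most $\delta$ in the operator norm. Let $\nu$ be the Haar probability measure. Consider the finitely many sets
$$\sigma(k)^{-1}u^{-1}B_l\qquad(k\in K,\ u\in E\cup\{1\},\ 1\le l\le m).$$
By the law of large numbers, there are $y_1,\dots,y_n\in\mathcal U(V)$ such that each of these sets contains $y_j$ for at least $(\nu(B_l)-\delta^2/m)n$ indices $j$.

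Let $K$ act on $I=K\times\{1,\dots,n\}$ by left translations. Set $y(k,j)=\sigma(k)y_j$ and
$$(Jv)(i)=|I|^{-1/2}\,y(i)^{-1}v .$$
Then $J$ is an isometry. It is $K$-equivariant because $y(ki)=\sigma(k)y(i)$.

Fix $u\in E$. For each $l$, both sets $\{i: uy(i)\in B_l\}$ and $\{i:y(i)\in B_l\}$ have at least $(\nu(B_l)-\delta^2/m)|I|$ elements. Match as many elements of the first as possible with elements of the second, and complete these matchings to a permutation $s_u$. Then $\|uy(i)-y(s_ui)\|\le\delta$ for all but at most $\delta^2|I|$ indices $i$. Hence
$$\|\rho(s_u)Jv-Juv\|^2=\frac1{|I|}\sum_{i\in I}\|y(i)^{-1}v-y(s_ui)^{-1}uv\|^2\le(\delta^2+4\delta^2)\|v\|^2\le\varepsilon^2\|v\|^2. \qquad\square$$

A *coefficient of degree $d$* of a countable group $\Gamma$ is a function $\psi:\Gamma\to M_d(\mathbf C)$ of the form $\psi(g)=T^*\sigma(g)T$, where $\sigma$ is a representation and $T$ is an isometry from $\mathbf C^d$ to its space. By Naimark's dilation theorem, these are exactly the positive definite functions with $\psi(e)=1$.

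Recall also Halmos' dilation. If $c\in M_d(\mathbf C)$ is a contraction, $T:\mathbf C^d\to V$ is an isometry and $\dim V\ge2d$, then $c=T^*uT$ for some $u\in\mathcal U(V)$.

**7. Lemma.** *Let $\Gamma$ be as in Theorem 1. Let $\psi$ be a coefficient of degree $d$, let $c\in M_d(\mathbf C)$ be a contraction, let $F\subset\Gamma$ be finite, and let $\varepsilon>0$. There exist a coefficient $\psi'$ of degree $d$ and an element $\gamma\in\Gamma$ such that*
$$\|\psi'(g)-\psi(g)\|\le\varepsilon\quad(g\in F),\qquad\|\psi'(\gamma)-c\|\le\varepsilon .$$

*Proof.* Write $\psi(g)=T^*\sigma(g)T$.

*Case 1: $\Gamma$ is locally finite and omnigenous.* Choose a finite subgroup $K\supset F$ and a finite dimensional $\sigma(K)$-invariant space $V\supset T\mathbf C^d$. After adding copies of the unit representation of $K$, we may assume that $\dim V\ge2d$. Choose $u\in\mathcal U(V)$ with $T^*uT=c$, and apply Lemma 6 with $E=\{u\}$.

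The embedding of $K$ extends to an epimorphism $q:K'\to\operatorname{Sym}(I)$, with $K'$ a finite subgroup of $\Gamma$. Choose $\gamma\in K'$ with $q(\gamma)=s_u$. Let $\sigma'$ be the representation of $\Gamma$ induced from $\rho\circ q$. Its restriction to $K'$ contains $\rho\circ q$, so that $JT$ can be viewed as an isometry into the space of $\sigma'$. The corresponding coefficient $\psi'$ agrees with $\psi$ on $K$, and $\|\psi'(\gamma)-c\|\le\varepsilon$.

*Case 2: $\Gamma=\Gamma_0$.* Choose a finite set $F_L\subset L$ and an integer $R\ge1$ such that each element of $F$ is of the form $xt^r$, with $x\in F_L$ and $|r|\le R$. Fix an integer $h>\max(R,R/\varepsilon)$. Choose $b$ so that the finite group $K=\langle a_{-b},\dots,a_b\rangle$ contains $t^{-j}F_Lt^j$ for $1\le j\le h$.

Set $T_j=\sigma(t^{-j})T$. As above, choose a finite dimensional representation $V$ of $K$, of dimension at least $2d$, which contains the $\sigma(K)$-invariant span of the ranges of $T_1,\dots,T_h$. Choose $u_j\in\mathcal U(V)$ with $T_j^*u_jT_j=c$. Lemma 6 provides $I$, $J$, and permutations $s_1,\dots,s_h$ corresponding to $u_1,\dots,u_h$. Every permutation is a product of two elements of order at most two, so we can write
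$$s_j=z_{2j-1}z_{2j},\qquad z_l^2=e .$$

Fix $n>b+h+|I|$. For $1\le l\le2h$, set $p_l=ln-\lceil l/2\rceil$. Define
$$q(a_i)=a_i\in K\subset\operatorname{Sym}(I)\quad(|i|\le b),\qquad q(a_{p_l})=z_l,\qquad q(a_i)=e\quad\text{otherwise}.$$

We claim that $q$ extends to a homomorphism $L\to\operatorname{Sym}(I)$. Consider the group generated by the $q(a_i)$ for $i$ in an interval $[i_0,i_0+m]$. If $m\ge|I|$, it is in $\mathfrak V_m$, as a subgroup of $\operatorname{Sym}(I)$. If $m<|I|$, the interval meets at most one of the sets $[-b,b],\{p_1\},\dots,\{p_{2h}\}$. The group is then either of order at most two or isomorphic to a subgroup of $\langle a_{i_0},\dots,a_{i_0+m}\rangle$, and it is again in $\mathfrak V_m$. This proves the claim.

Set $\gamma=a_na_{2n}\cdots a_{2hn}$. For $1\le j\le h$, the integer $ln-j$ is larger than $b$, and it is one of the $p_{l'}$ only if $l'=l\in\{2j-1,2j\}$. Therefore
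$$q(t^{-j}\gamma t^j)=\prod_{l=1}^{2h}q(a_{ln-j})=s_j .$$

Let $\sigma'$ be the representation of $\Gamma_0$ induced from $\rho\circ q$. It acts on $\ell^2(\mathbf Z,\ell^2(I,V))$ by
$$(\sigma'(xt^r)f)(j)=\rho\big(q(t^{-j}xt^j)\big)f(j-r)\qquad(x\in L).$$
Define an isometry $T'$ by $(T'v)(j)=h^{-1/2}JT_jv$ for $1\le j\le h$, and $(T'v)(j)=0$ otherwise. Let $\psi'$ be the corresponding coefficient. For $xt^r\in F$, we have
$$\psi'(xt^r)=\frac1h\sum_{1\le j,\,j-r\le h}T_j^*\sigma(t^{-j}xt^j)T_{j-r}=\Big(1-\frac{|r|}h\Big)\psi(xt^r).$$
Moreover $\psi'(\gamma)=\frac1h\sum_{j=1}^hT_j^*J^*\rho(s_j)JT_j$, and each of the $h$ operators in this average is within $\varepsilon$ of $c$. $\square$

The next lemma is a standard dilation argument. It is the only place where proper infiniteness is used.

**8. Lemma.** *Let $M$ be properly infinite, let $\beta:M_d(\mathbf C)\to M$ be unital and completely positive, and let $\psi$ be a coefficient of degree $d$ of a countable group $\Gamma$. There are homomorphisms $\pi_n:\Gamma\to\mathcal U(M)$ such that $\pi_n(g)\to\beta(\psi(g))$ ultraweakly for all $g\in\Gamma$.*

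*Proof.* Let $M$ act on $\mathcal H$. Write $\psi(g)=T^*\sigma(g)T$, with $\sigma$ acting on $\mathcal K$. Let $(e_j)$ be the canonical basis of $\mathbf C^d$, with matrix units $e_{ij}$. The matrix $(\beta(e_{ij}))$ is positive, so that $\beta(e_{ij})=\sum_{r=1}^db_{ri}^*b_{rj}$ for some $b_{rj}\in M$. Define
$$S:\mathcal H\to\mathcal H\otimes\mathcal K\otimes\mathbf C^d,\qquad S\xi=\sum_{r,j}b_{rj}\xi\otimes Te_j\otimes e_r .$$
Then $S^*(1\otimes x\otimes1)S=\beta(T^*xT)$ for every bounded operator $x$ on $\mathcal K$. In particular $S$ is an isometry.

Let $(f_l)$ be an orthonormal basis of $\mathcal K\otimes\mathbf C^d$. Since $M$ is properly infinite, it contains isometries $v_l$ with $\sum_lv_lv_l^*=1$. The formula $W(\xi\otimes f_l)=v_l\xi$ defines a unitary operator onto $\mathcal H$. The operators
$$\pi(g)=W(1\otimes\sigma(g)\otimes1)W^*\qquad\text{and}\qquad v=WS$$
commute with $M'$, and so belong to $M$. Here $\pi$ is a representation, $v$ is an isometry, and $v^*\pi(g)v=\beta(\psi(g))$.

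Set $q_k=v^k(1-vv^*)v^{*k}$ for $k\ge0$, and $q_\infty=1-\sum_kq_k$. These are pairwise orthogonal projections, with $vq_kv^*=q_{k+1}$ and $vq_\infty v^*=q_\infty$. Hence
$$w_n=v\Big(q_\infty+\sum_{k<n}q_k\Big)+v^{*n}q_n+\sum_{k>n}q_k$$
is a unitary element of $M$, and $w_n\to v$ strongly. The homomorphisms $\pi_n=w_n^*\pi(\cdot)w_n$ have the required property. $\square$

### Proof of Theorem 1

The group $\mathcal U(M)$ is Polish, and its strong and ultraweak topologies coincide. The space $\operatorname{Hom}(\Gamma,\mathcal U(M))$ is closed in $\mathcal U(M)^\Gamma$, and so is Polish too. For a nonempty open set $O\subset\mathcal U(M)$ and an element $g_0\ne e$ of $\Gamma$, the set
$$\Omega(O,g_0)=\{\pi:\ \pi(\Gamma)\cap O\ne\emptyset\ \text{ and }\ \pi(g_0)\ne1\}$$
is open. By Baire's theorem, it is enough to show that it is dense.

Let a homomorphism $\pi_0$ and an element $u\in O$ be given. Fix a finite set $F\ni g_0$, a finite nonempty set $\Phi$ of normal states, and $0<\varepsilon<1$. We have to find a homomorphism $\pi$ and an element $\gamma\in\Gamma$ with
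$$|\varphi(\pi(g)-\pi_0(g))|<3\varepsilon,\qquad|\varphi(\pi(\gamma)-u)|<3\varepsilon,\qquad|\varphi(\pi(g_0))|<1\tag{1}$$
for all $g\in F$ and $\varphi\in\Phi$.

Injective von Neumann algebras are semidiscrete ([Conne–76]; see [BroOz–08, Section 9.3]). Thus there are unital completely positive maps $\alpha:M\to M_d(\mathbf C)$ and $\beta:M_d(\mathbf C)\to M$ such that
$$|\varphi(\beta\alpha(x)-x)|<\varepsilon\qquad(x\in\pi_0(F)\cup\{u\},\ \varphi\in\Phi).$$
The function $\psi=(1-\varepsilon)\,\alpha\circ\pi_0+\varepsilon\,\delta_e1$ is positive definite. It satisfies $\psi(e)=1$ and $\|\psi(g_0)\|\le1-\varepsilon$.

Apply Lemma 7 to $\psi$, with $c=\alpha(u)$ and tolerance $\varepsilon/2$, to obtain $\psi'$ and $\gamma$. The strict inequalities (1) hold with $\beta\circ\psi'$ in place of $\pi$. By Lemma 8, they hold for some homomorphism $\pi$. $\square$

Corollary 2 is the case of a factor of type $I_\infty$.

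## 3. Proof of Proposition 3

In the next three lemmas, $N$ is a finite factor with tracial state $\tau$. It is generated as a von Neumann algebra by a group $G=\langle g_1,\dots,g_k\rangle\subset\mathcal U(N)$, and
$$\eta=\sum_{i=1}^k\|g_i-1\|_2^2 .$$

**9. Lemma.** *If $G$ normalises an abelian von Neumann subalgebra $D\ne\mathbf C$ of $N$, then $\eta\ge2$.*

*Proof.* Let $E:N\to D$ be the trace preserving conditional expectation, and let $q_i\in D$ be the support of $E(g_i)$. For $x\in D$, applying $E$ to $g_ix=(g_ixg_i^*)g_i$ gives
$$(g_ixg_i^*-x)q_i=0 .$$
In particular, a projection $f\le q_i$ of $D$ satisfies $f\le g_ifg_i^*$. Equality follows on comparing traces.

Thus every projection of $D$ below $q_1\cdots q_k$ is central in $N$, and so is $0$ or $1$. Since $D\ne\mathbf C$, this forces $q_1\cdots q_k=0$, whence $\sum_i\tau(1-q_i)\ge1$. Finally $|\tau(g_i)|=|\tau(E(g_i))|\le\tau(q_i)$, so that
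$$\|g_i-1\|_2^2=2-2\operatorname{Re}\tau(g_i)\ge2\tau(1-q_i).\qquad\square$$

For $h\in G$, set $\ell(h)=\|h-\tau(h)\|_2=(1-|\tau(h)|^2)^{1/2}$. It vanishes exactly on scalars.

The next lemma adapts the shrinking of commutators in the Bieberbach–Frobenius proof of Jordan's theorem. A related estimate in the trace norm, for freely independent unitaries, is used in [AleTh]. Here it comes from an average over a conjugacy class.

**10. Lemma.** *Assume that $4\eta<\theta<1$. For every nonscalar $h\in G$, the normal closure of $h$ contains a nonscalar element $c$ with $\ell(c)^2\le\theta\,\ell(h)^2$.*

*Proof.* Set $x=h-\tau(h)$ and $B=\sum_i(g_i-1)^*(g_i-1)$, so that $\tau(B)=\eta$.

The $\|\cdot\|_2$-closed convex hull of the $G$-conjugates of $x^*x$ is contained in $N$, and has a unique element of least $\|\cdot\|_2$-norm. This element commutes with $G$, so that it is the scalar $\tau(x^*x)=\ell(h)^2$. Hence there is a $G$-conjugate $h'$ of $h$ such that $y=h'-\tau(h)$ satisfies
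$$\tau(By^*y)\le\tfrac{\theta}{4}\,\ell(h)^2 .$$

Set $c_i=g_ih'g_i^{-1}h'^{-1}$. Since $y$ and $g_i-1$ are normal operators,
$$\|c_i-1\|_2^2=\|(g_i-1)y-y(g_i-1)\|_2^2\le4\,\tau\big((g_i-1)^*(g_i-1)\,y^*y\big)\le\theta\,\ell(h)^2 .$$

As $h'$ is not central, $c_i\ne1$ for some $i$. If this $c_i$ were a scalar, $g_i$ would be conjugate to $\lambda g_i$ for some $\lambda\ne1$. This would give $\tau(g_i)=0$, contrary to $\|g_i-1\|_2^2<1/4$. So $c_i$ is nonscalar, and $\ell(c_i)\le\|c_i-1\|_2$ gives the estimate. $\square$

**11. Lemma.** *If $G$ is virtually soluble and $\eta<1/4$, then $N=\mathbf C$.*

*Proof.* Let $Z$ be the group of scalars in $G$, and suppose that $G\ne Z$. The virtually soluble group $G/Z$ has a nontrivial normal subgroup $A/Z$ which is finite or abelian.

By repeated use of Lemma 10, the function $\ell$ takes arbitrarily small positive values on $A$. Since $\ell$ is constant on cosets of $Z$, the group $A/Z$ is infinite, and therefore abelian.

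Choose $h\in A$ with $0<\ell(h)<1$, so that $h$ is nonscalar and $\tau(h)\ne0$. For $a\in A$, the element $aha^{-1}$ is a scalar multiple of $h$ with the same nonzero trace, and so equals $h$. Thus $h$ and all its $G$-conjugates are central in $A$. They generate an abelian von Neumann algebra $D\ne\mathbf C$ normalised by $G$. This contradicts Lemma 9. $\square$

### Proof of Proposition 3

Let $Q$ be the von Neumann subalgebra of $M$ generated by $G$. Consider its central decomposition
$$(Q,\tau)=\int_\Omega^\oplus(Q_\omega,\tau_\omega)\,d\mu(\omega),$$
where $\mu$ is a probability measure [Takes–79, Chapter IV]. As $G$ is countable, for almost every $\omega$ the map $g\mapsto g(\omega)$ is a homomorphism whose image generates the finite factor $Q_\omega$.

This image is virtually soluble for almost every $\omega$. Under the first hypothesis, this is clear. Under the second, $Q$ is of type I, as a von Neumann subalgebra of a finite algebra of type I. Almost every $Q_\omega$ is then finite dimensional, and amenable complex linear groups are virtually soluble [Tits–72].

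Let $p$ be the central projection corresponding to the set
$$\Omega_0=\Big\{\omega:\ \sum_i\|g_i(\omega)-1\|_2^2<1/4\Big\}.$$
By Lemma 11, $Q_\omega=\mathbf C$ for almost every $\omega\in\Omega_0$. Hence $cp=p$ for all $c\in[G,G]$. Markov's inequality gives the bound on $\tau(1-p)$. Finally $c-1=(c-1)(1-p)$, so that $\|c-1\|_2^2\le4\tau(1-p)$. $\square$

## 4. Proof of Theorem 4

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iv) are clear. It remains to prove
$$\begin{array}{ll}\text{(iii)}\Rightarrow\text{(i)}&\text{(from Theorem 1),}\\ \text{(ii)}\Rightarrow\text{(iii)}&\text{(from Proposition 3),}\\ \text{(iv)}\Rightarrow\text{(iii)}&\text{(likewise, if there is no summand of type } II_1).\end{array}$$

Assume (iii). By the spectral theorem, the elements of finite order form a dense subgroup of $\mathcal U(A)$, and this abelian group is locally finite. By Theorem 1, $\mathcal U(P)$ also has a dense locally finite subgroup. The product of these two groups gives (i).

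Assume now either (ii), or (iv) together with the absence of a summand of type $II_1$. Let $\Delta$ be the given dense subgroup. It is amenable and generates $M$. Averaging conjugations by $\Delta$ against an invariant mean gives a conditional expectation from the algebra of all bounded operators onto $M'$. Hence $M'$ is injective, and so is $M$.

We have to show that the finite part of $M$ is abelian. Projecting $\Delta$ onto this part, we may assume that $M$ has a faithful normal tracial state $\tau$. By Proposition 3,
$$\|(ghg^{-1}h^{-1})^n-1\|_2^2\le16\big(\|g-1\|_2^2+\|h-1\|_2^2\big)\tag{2}$$
for all $g,h\in\Delta$ and $n\ge1$. By continuity, (2) holds for all $g,h\in\mathcal U(M)$.

Suppose that $M$ is not abelian. Then it contains a copy of $M_2(\mathbf C)$, with unit some nonzero projection $q$. Choose noncommuting elements $x,y$ of $SU(2)$ in this copy, each within $1/5$ of $q$ in the operator norm. Set $g=x+1-q$ and $h=y+1-q$.

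The commutator of $x$ and $y$ has eigenvalues $e^{\pm i\vartheta}$, with $0<\vartheta\le\pi$. Choose $n$ with $\cos n\vartheta\le0$. The left side of (2) is then at least $2\tau(q)$, while the right side is at most $\frac{32}{25}\tau(q)$. This is a contradiction. $\square$

### Proof of Corollary 5

The first assertion is a particular case of Theorem 4. For the second, let $\Lambda$ be a locally virtually soluble normal subgroup of a dense subgroup of $\mathcal U(M)$, and let $\mathbf T$ be the group of unitary scalars. The closure of $\mathbf T\Lambda$ is normal in $\mathcal U(M)$. It is a proper subgroup by Theorem 4, because $\mathbf T\Lambda$ is locally virtually soluble. Since $\mathcal U(M)/\mathbf T$ is a simple group for a factor of type $II_1$ [Harpe–79b], we have $\Lambda\subset\mathbf T$. $\square$

## 5. Remarks

### 5.a. A direct construction for Hilbert space

A dense locally finite subgroup can be obtained from Lemma 6 alone. Start with $K_1=\{\pm1\}$ acting on $V_1=\mathbf C$. Given $K_n$ acting on $V_n$, apply the lemma with $\varepsilon=1/n$ and with $E$ a finite $1/n$-net of $\mathcal U(V_n)$. Set $K_{n+1}=\operatorname{Sym}(I)$ and $V_{n+1}=\ell^2(I,V_n)$.

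The union of the groups $K_n$ acts faithfully on the completion $\mathcal H$ of the union of the spaces $V_n$. Every element of $\mathcal U(V_n)$ is within $2/n$ of the restriction to $V_n$ of an element of $K_{n+1}$. Since $\bigcup_n\mathcal U(V_n)$ is dense in $\mathcal U(\mathcal H)$, so is $\bigcup_nK_n$. There is no conflict with Jordan's theorem, because $K_{n+1}$ does not preserve $V_n$.

### 5.b. Symmetric and exterior powers

The representations of $\mathcal U(\mathcal H)$ on the symmetric and exterior powers of $\mathcal H$ are continuous and irreducible, and so remain irreducible on dense subgroups. Thus Hall's group and $\Gamma_0$ each have a faithful infinite dimensional representation *all* of whose symmetric and exterior powers are irreducible.

### 5.c. The constant in Lemma 11

For $n\ge3$, the group $\operatorname{Sym}(n)$ acts irreducibly in dimension $n-1$, where it is generated by $n-1$ reflections. Each of them satisfies $\|g_i-1\|_2^2=4/(n-1)$, so that $\eta=4$. The best threshold in Lemma 11 therefore lies between $1/4$ and $4$. The same example shows that the sum over the generators cannot be replaced by their maximum.

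## References

[AleTh] V. Alekseev and A. Thom, *Maximal discrete subgroups in unitary groups of operator algebras*.

[BroOz–08] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

[CarTh–18] A. Carderi and A. Thom, *An exotic group as limit of finite special linear groups*, Ann. Inst. Fourier **68** (2018), 257–273.

[Conne–76] A. Connes, *Classification of injective factors*, Annals of Math. **104** (1976), 73–115.

[EGLM–21] M. Etedadialiabadi, S. Gao, F. Le Maître and J. Melleray, *Dense locally finite subgroups of automorphism groups of ultraextensive spaces*, Adv. Math. **391** (2021).

[GioPe–07] T. Giordano and V. Pestov, *Some extremely amenable groups related to operator algebras and ergodic theory*, J. Inst. Math. Jussieu **6** (2007), 279–315.

[Hall–59] P. Hall, *Some constructions for locally finite groups*, J. London Math. Soc. **34** (1959), 305–319.

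[Harpe–79a] P. de la Harpe, *Moyennabilité du groupe unitaire et propriété P de Schwartz des algèbres de von Neumann*, Lecture Notes in Math. **725**, Springer, 1979, 220–227.

[Harpe–79b] P. de la Harpe, *Simplicity of the projective unitary groups defined by simple factors*, Comment. Math. Helv. **54** (1979), 334–345.

[LubSh–04] A. Lubotzky and Y. Shalom, *Finite representations in the unitary dual and Ramanujan groups*, Contemp. Math. **347** (2004), 173–189.

[Neuma–67] H. Neumann, *Varieties of groups*, Springer, 1967.

[NiScT–18] N. Nikolov, J. Schneider and A. Thom, *Some remarks on finitarily approximable groups*, J. Éc. polytech. Math. **5** (2018), 239–258.

[Pesto–06] V. Pestov, *Dynamics of infinite-dimensional groups*, Amer. Math. Soc., 2006.

[Takes–79] M. Takesaki, *Theory of operator algebras I*, Springer, 1979.

[Tits–72] J. Tits, *Free subgroups in linear groups*, J. Algebra **20** (1972), 250–270.
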